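\documentclass[reqno]{amsart}

\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\m{\mathfrak m}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\Ext{\mathfrak E}
\def\gen{\mathfrak g}
\def\trb{\mathscr T}
\def\preP{\mathfrak P}
\def\Dom{\mathcal D}
\def\eps{\varepsilon}
\def\open#1{\mathring{#1}}
\def\bP{\,{}^b\!P}
\def\bPhat{\,{}^b\!\widehat P}

\begin{document}

\title[The Friedrichs domain by energy estimates]{The Friedrichs domain of a second order elliptic wedge operator by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
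Let $A$ be a semibounded elliptic wedge operator of second order whose indicial roots may vary and branch along the edge $\Y$. Under conditions on the indicial and normal families, Krainer and Mendoza proved that the Friedrichs domain of $A$ is the direct sum of the minimal domain and a Sobolev space of variable order on $\Y$, that the sections with smooth boundary data form a core, and that the resolvent is compact. We give a short proof under the same hypotheses. It consists of a Hardy inequality, one difference quotient along the edge, the Mellin transform in each fiber, and an elementary trace lemma. No parametrix for $A$ is constructed.
\end{abstract}

\maketitle


\section{Introduction}

The aim of this paper is to give a short proof of the theorem of Krainer and Mendoza \cite{KM} on the domain $\Dom_F$ of the Friedrichs extension of a semibounded elliptic wedge operator of second order. Its central assertion is that there is a split exact sequence
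\begin{equation}\label{Sequence}
0\to xH^2_e(\M;E)\xrightarrow{\iota}\Dom_F\xrightarrow{\gamma}H^{2-\gen}(\Y;\trb_F)\to 0 .
\end{equation}
The space on the left is the minimal domain. The one on the right is a Sobolev space of variable order, made of sections of a bundle of singular functions over the edge. We recover all theorems of \cite[Section~4]{KM}, with the same hypotheses and the same splitting operators.

For conical singularities the Friedrichs domain was determined by Gil and Mendoza \cite{GiMe}; see Krainer \cite{Kr} for an abstract version. In the presence of edges, Br\"uning and Seeley \cite{BrSe} and Mazzeo and Vertman \cite{MaVe} identified the Friedrichs boundary condition for particular classes of operators. Melrose, Vasy, and Wunsch \cite{MVW} described the form domain of the scalar Laplacian by edge Sobolev spaces.

The only proof of \eqref{Sequence} in full generality that we know is the one in \cite{KM}. There a candidate for $\Dom_F$ is written down, and $A+\lambda^2$ is inverted on it for large $\lambda$. This takes a parametrix in Schulze's parameter-dependent edge calculus, extended to twisted operator-valued symbols of type $(1,\delta)$. It also relies on the theorem of \cite{GiMe} and on the determination of the minimal domain in \cite{GKM}. We use none of these results. We start from an element of $\Dom_F$ and read off its structure from the quadratic form.

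The order of our steps is borrowed from the theory of variational problems in domains with edges: first gain regularity along the edge, then expand in the transversal cone, then mollify the coefficients of the expansion. See Kondrat$'$ev \cite{Ko77}, Maz$'$ya and Rossmann \cite{MaRo}, Rossmann \cite{Ro}, Nazarov and Plamenevsky \cite{NaPl}, and, for branching exponents, Costabel and Dauge \cite{CoDa}. The difference quotient argument is Nirenberg's \cite{Ni}. For a constant scalar exponent, our trace lemma reduces to the description of fractional Sobolev spaces by real interpolation \cite{LiPe}. The trace bundle, the spaces of variable order, and the extension operators are due to Krainer and Mendoza \cite{KMker,KMvar,KM}.

Two things are added here to make the classical scheme yield \eqref{Sequence}. We derive coercivity of the form directly from the hypotheses of \cite{KM}. We also handle all branching of the roots with one contour identity, Lemma~\ref{Contour}. This is possible because the relevant exponents lie in a strip of width one, while a commutator gains a whole derivative.


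\section{Overview}\label{sec-Overview}

Let $\M$ be a compact manifold whose boundary $\N$ fibers over a closed manifold $\Y$ of dimension $q$, with compact fibers $\Z_y\approx\Z$. Fix a boundary defining function $x$, a smooth positive density $\m$, and a Hermitian bundle $E\to\M$. The space $L^2_b$ is defined by $x^{-1}\m$. The vector fields that are tangent to the fibers along $\N$ generate the edge operators $\Diff^k_e$. They also define the Sobolev spaces $H^k_e$, with $H^0_e=L^2_b$, in which $C_c^\infty(\open\M;E)$ is dense \cite{Ma}. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2_b$, and $\|\cdot\|_k$ for the norm of $H^k_e$.

We study $A=x^{-2}P$, with $P\in\Diff^2_e(\M;E)$, as an unbounded operator in $x^{-1}L^2_b$ with initial domain $C_c^\infty(\open\M;E)$. The case of $x^{-\nu}L^2_b$ is unitarily equivalent to this one, by conjugation with a power of $x$. The form of $A$ is
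\[
Q(u,v)=\langle Au,v\rangle_{x^{-1}L^2_b}=(Pu,v),\qquad Q(u)=Q(u,u).
\]

Identify a collar of $\N$ with $[0,x_0)\times\N$, $x_0\le1$, and identify $E$ there with the pull-back of $E|_\N$. Over a small coordinate patch $U\subset\R^q$ of $\Y$, sections become functions of $(x,y)$ with values in the sections of a fixed bundle over $\Z$, and
\begin{equation}\label{LocalP}
P=\sum_{k+|\beta|\le2}p_{k\beta}(x,y)V^{k\beta},\qquad V^{k\beta}=x^{|\beta|}D_y^\beta(x\partial_x)^k .
\end{equation}
Here $p_{k\beta}\in\Diff^{2-k-|\beta|}(\Z)$ is smooth up to $x=0$. On $\Z^\wedge=\R_+\times\Z$ we have the model operators
\[
P_\wedge(y,\eta)=\sum p_{k\beta}(0,y)(x\eta)^\beta(x\partial_x)^k,\qquad \bP_y=P_\wedge(y,0).
\]
The normal family is $A_\wedge(y,\eta)=x^{-2}P_\wedge(y,\eta)$, and the indicial family is $\bPhat(y,\sigma)=\sum_kp_{k0}(0,y)(i\sigma)^k$. The spaces $H^k_b(\Z^\wedge)$ are the usual Sobolev spaces of the cylinder with axial variable $\log x$. In $L^2_b(\Z^\wedge)$ we use the metric and density frozen at $(0,y)$.

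The statement of the theorem involves two more objects. We recall what we need about them, under the assumptions of Section~\ref{sec-Assumptions}.

\subsection*{The trace bundle}
Let $\trb_{F,y}$ be the space of solutions of $\bP_y\tau=0$ that are finite sums of terms $c(z)x^{i\sigma}\log^kx$ with $-1<\Im\sigma<0$. By \cite{KMker}, these spaces form a smooth vector bundle $\trb_F\to\Y$ of finite rank $N$. A section $\tau$ is smooth exactly when the function $\jmath\tau$ of $(x,y,z)$ that it defines is smooth for $x>0$. The operator $x\partial_x$ acts as a smooth endomorphism $B$ of $\trb_F$, whose eigenvalues fill a compact subset of the strip
\[
S=\{\zeta\in\C:0<\Re\zeta<1\}.
\]
In a local frame, $\tau$ is $\C^N$-valued and
\begin{equation}\label{JxB}
\jmath\tau(x,y)=J(y)\,x^{B(y)}\tau(y),
\end{equation}
where $J(y):\C^N\to C^\infty(\Z;E)$ is evaluation at $x=1$. Fix a cut-off function $\omega\in C_c^\infty([0,x_0))$ equal to $1$ near $0$, and put
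\[
\preP\tau=\omega\,\jmath\tau,\qquad C^\infty_{\trb_F}=\dot C^\infty+\preP\big(C^\infty(\Y;\trb_F)\big).
\]
Here $\dot C^\infty$ consists of the smooth sections that vanish to infinite order at $\N$.

\subsection*{The space of boundary data}
Let $\gen=1+B$, so that $2-\gen=1-B$. The Hilbert space $H^{2-\gen}=H^{2-\gen}(\Y;\trb_F)$ of \cite{KMvar} is a $C^\infty(\Y)$-module in which smooth sections are dense. It is defined in patches $U$ that carry a $\delta$-admissible frame. This is a frame in which $B$ is block diagonal, with the eigenvalues of the blocks confined to disjoint sets of diameter less than a fixed $\delta<1$. A section $\tau$ with compact support in $U$ belongs to $H^{2-\gen}$ if and only if
\begin{equation}\label{Defw}
w(y)=(2\pi)^{-q}\int e^{iy\eta}\langle\eta\rangle^{1-B(y)}\widehat\tau(\eta)\,d\eta
\end{equation}
is in $L^2_{\mathrm{loc}}(U)$, and the topology is defined accordingly. Since $\langle\eta\rangle^{B-1}$ is bounded, the operator \eqref{Defw} has a parametrix of class $S^0_{1,\delta}$, so $H^{2-\gen}\hookrightarrow L^2$. All our patches will carry such frames, although admissibility plays no part in our estimates.

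\subsection*{The argument}
We first show that the form domain is $H^1_e$. Coercivity then allows us to differentiate $u\in\Dom_F$ once in $y$, which gives $\partial_yu\in H^1_e$. Consequently $(P-\bP_y)u\in xL^2_b$, and $y$ has become a parameter. The Mellin transform in $x$ yields $u\equiv\jmath\tau$ modulo $xL^2_b$. Thus $x^B\tau$ is the sum of a function with one $y$-derivative in $L^2_b$ and a function in $xL^2_b$. This property turns out to characterize $H^{2-\gen}$.


\section{Standing assumptions}\label{sec-Assumptions}

Throughout, $A$ satisfies the hypotheses of \cite{KM}:
\begin{enumerate}[\quad(i)]
\item $A$ is symmetric and $A\ge1$, that is, $Q(u)\ge\|xu\|^2$ on $C_c^\infty(\open\M;E)$;
\item $A$ is $w$-elliptic, that is, $P$ is elliptic as an edge operator;
\item $\bPhat(y,\sigma)$ is invertible whenever $\Im\sigma\in\{-1,0,1\}$;
\item for $\eta\ne0$, the Friedrichs extension of $A_\wedge(y,\eta)$ in $x^{-1}L^2_b(\Z^\wedge)$ is injective.
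\end{enumerate}
The lower bound $1$ in (i) is a normalization, obtained by adding a constant to $A$. The nonnegativity of $A_\wedge$, implicit in (iv), is verified in \eqref{ModelGarding}. We give $\Dom_F$ the graph norm $\|u\|_A=\|xu\|+\|x^{-1}Pu\|$.

We use three classical facts.

\begin{enumerate}
\item[(E)] \emph{Elliptic regularity.} If $s\in\R$ and both $u$ and $Pu$ lie in $x^sL^2_b$, then $u\in x^sH^2_e$ and $\|x^{-s}u\|_2\le C(\|x^{-s}u\|+\|x^{-s}Pu\|)$.
\item[(G)] \emph{G\aa rding's inequality.} $Q(u)\ge c\|u\|_1^2-C\|u\|^2$ on $C_c^\infty(\open\M;E)$, with $c>0$.
\item[(K)] \emph{Kondrat$'$ev's theorem on a cylinder.} For $s=0,1$ the operator $\bP_y:x^sH^2_b(\Z^\wedge)\to x^sL^2_b(\Z^\wedge)$ is an isomorphism. For a right-hand side in $L^2_b\cap xL^2_b$, the two solutions differ by an element of $\trb_{F,y}$.
\end{enumerate}

Facts (E) and (G) are interior results; for (E) see also \cite[Theorem~3.8]{Ma}. The principal symbol of $P$ is nonnegative by (i) and continuity, hence positive definite by (ii). On a box $x_1<x<2x_1$, $|y-y_1|<x_1$, the variables $x/x_1$ and $(y-y_1)/x_1$ turn $P$ into a strongly elliptic operator on a fixed box times $\Z$, with bounds independent of $(x_1,y_1)$. One applies the usual estimates there and sums over a cover of bounded overlap. For (G) one uses a partition of unity $\sum\chi_j^2=1$ with bounded edge derivatives.

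Fact (K) follows from (ii) and (iii) by inverting $\bPhat(y,\sigma)$ on the line $\Im\sigma=-s$ and applying the residue theorem; see \cite[\S1]{Ko67} or \cite[Chapter~3]{NaPl}. The inverses in (K) depend continuously on $y$ in operator norm, because $\bP_y$ does.


\section{The main result}\label{sec-Main}

We first recall the extension operators of \cite[Section~5]{KM}. Cover $\Y$ by finitely many patches $U_j$, and let $\{\varphi_j\}$ be a subordinate partition of unity. Choose $\psi_j\in C_c^\infty(U_j)$ equal to $1$ near $\supp\varphi_j$. Fix $\lambda\in\R$ and a metric on $\Y$. Let $r_j(y,\eta)\ge1$ be smooth and equal to $(|\eta|_y^2+\lambda^2)^{1/2}$ for large $|\eta|$.\footnote{This is the function $[\eta,\lambda]_y$ of \cite{KM}. Its definition in the arXiv version omits the square root, which the homogeneity relations stated there require.} With $J$ and $B$ written in the frame over $U_j$, set
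\begin{equation}\label{DefExt}
\Ext_\lambda\tau=\sum_j\psi_j(y)J(y)x^{B(y)}\,(2\pi)^{-q}\int e^{iy\eta}\,\omega\big(xr_j(y,\eta)\big)\,\widehat{\varphi_j\tau}(\eta)\,d\eta .
\end{equation}

\begin{theorem}\label{Core}
The space $C^\infty_{\trb_F}$ is contained in $\Dom_F$ and is dense there. Thus the closure of $A$ on $C^\infty_{\trb_F}$ is the Friedrichs extension.
\end{theorem}

\begin{theorem}\label{Structure}
The map $u_0+\preP\tau\mapsto\tau$ on $C^\infty_{\trb_F}$ extends to a continuous map $\gamma:\Dom_F\to H^{2-\gen}$, and the sequence \eqref{Sequence} is exact. For every $\lambda\in\R$,
\begin{equation}\label{Iso}
\begin{bmatrix}\iota&\Ext_\lambda\end{bmatrix}:xH^2_e\oplus H^{2-\gen}\to\Dom_F
\end{equation}
is a topological isomorphism with inverse $u\mapsto(u-\Ext_\lambda\gamma u,\gamma u)$. The minimal domain of $A$ is $xH^2_e$.
\end{theorem}

\begin{theorem}\label{Fredholm}
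Let $\delta_0\in(0,1)$ be smaller than the real parts of all eigenvalues of $B$. Then $\Dom_F\hookrightarrow x^{\delta_0}H^2_e$. The Friedrichs extension is Fredholm and has compact resolvent.
\end{theorem}

These theorems follow from three propositions. The first is proved in Section~\ref{sec-Form}, the other two in Section~\ref{sec-Trace}.

\begin{proposition}\label{Form}
There is $c>0$ such that $Q(u)\ge c\|u\|_1^2$ on $H^1_e$. Moreover,
\[
\Dom_F=\{u\in L^2_b:Pu\in xL^2_b\},\qquad \|u\|_2\le C\|u\|_A\ \text{ on }\Dom_F .
\]
\end{proposition}

\begin{proposition}\label{Trace}
For each $u\in\Dom_F$ there is exactly one $\tau\in L^2(\Y;\trb_F)$ with $u-\preP\tau\in xL^2_b$. It belongs to $H^{2-\gen}$, and
\[
\|\tau\|_{H^{2-\gen}}+\|x^{-1}(u-\preP\tau)\|\le C\|u\|_A .
\]
\end{proposition}

\begin{proposition}\label{Extension}
The operator $\Ext_\lambda:H^{2-\gen}\to\Dom_F$ is continuous. The difference $\Ext_\lambda-\preP$ maps $H^{2-\gen}$ into $xL^2_b$, and it maps $C^\infty(\Y;\trb_F)$ into $\dot C^\infty$.
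\end{proposition}

\begin{proof}[Proof of Theorems~\ref{Core} and~\ref{Structure}]
Define $\gamma u=\tau$ by Proposition~\ref{Trace}. By Proposition~\ref{Form}, $xH^2_e$ embeds continuously in $\Dom_F$, and $\gamma$ vanishes on it. Conversely, if $\gamma u=0$ then $u\in xL^2_b$, so $u\in xH^2_e$ by (E). Proposition~\ref{Extension} gives $\gamma\Ext_\lambda=I$.

Hence \eqref{Sequence} is exact, and \eqref{Iso} is a continuous bijection with the stated inverse. The inverse is continuous by the open mapping theorem. In particular the graph norm is equivalent to the norm of $xH^2_e$ on that space, which is therefore the minimal domain.

By Proposition~\ref{Extension}, $C^\infty_{\trb_F}$ is the image under \eqref{Iso} of the dense subspace $\dot C^\infty\oplus C^\infty(\Y;\trb_F)$. So it is a dense subspace of $\Dom_F$. On it, $\gamma(u_0+\preP\tau)=\tau$ by the definition of $\gamma$.
\end{proof}

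\begin{proof}[Proof of Theorem~\ref{Fredholm}]
We have $x^B=O(x^\eps)$ as $x\to0$ for some $\eps>\delta_0$. By \eqref{JxB}, $\preP$ maps $L^2(\Y;\trb_F)$ continuously into $x^{\delta_0}L^2_b$. Proposition~\ref{Trace} now gives $\Dom_F\hookrightarrow x^{\delta_0}L^2_b$, and (E) improves this to $x^{\delta_0}H^2_e$. The latter space embeds compactly in $x^{-1}L^2_b$, by Rellich's theorem and the gain in weight. The Friedrichs extension is selfadjoint and $\ge1$, so it is invertible, and its inverse is compact.
\end{proof}


\section{The form domain}\label{sec-Form}

One integration by parts writes $Q(u,v)$ as the integral of a sesquilinear expression in $u$, $v$, and their first edge derivatives, with coefficients smooth up to $x=0$. In particular $Q$ is continuous on $H^1_e$. For $\phi,\phi'\in C_c^\infty(\Z^\wedge)$ put
\[
Q_{y,\eta}(\phi,\phi')=(P_\wedge(y,\eta)\phi,\phi'),\qquad \|\phi\|_{(\eta)}^2=\|\phi\|_{H^1_b}^2+|\eta|^2\|x\phi\|^2 .
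\]
The form $Q_{y,\eta}$ is likewise continuous for $\|\cdot\|_{(\eta)}$.

Apply (i) and (G) to $e^{i\varrho y\eta}\chi(y)\phi(\varrho x,z)$, with $\chi\in C_c^\infty(U)$, and let $\varrho\to\infty$. The values of $Q$ tend to $\int|\chi(y)|^2Q_{y,\eta}(\phi)\,dy$, and the norms behave in the same way. Since $\chi$ is arbitrary,
\begin{equation}\label{ModelGarding}
Q_{y,\eta}(\phi)\ge0,\qquad Q_{y,\eta}(\phi)\ge c\|\phi\|_{(\eta)}^2-C\|\phi\|^2 .
\end{equation}

\begin{lemma}\label{Model}
For each $y$ there is $c>0$ such that $Q_{y,\eta}(\phi)\ge c\|\phi\|_{(\eta)}^2$ for all $\eta\in\R^q$ and all $\phi\in C_c^\infty(\Z^\wedge)$.
\end{lemma}

\begin{proof}
We drop $y$ from the notation. The operator $\bP:H^2_b\to L^2_b$ is nonnegative and, by (K), bijective. It is therefore selfadjoint with a positive lower bound. Together with \eqref{ModelGarding}, this proves the claim for $\eta=0$.

Let $|\eta|=1$. If $\phi$ is supported in $x<\eps$, then $|Q_\eta(\phi)-Q_0(\phi)|\le C\eps\|\phi\|_{H^1_b}^2$. We can thus fix a real cut-off function $\chi(x)$, equal to $1$ near $0$, such that
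\begin{equation}\label{NearTip}
Q_\eta(\chi\phi)\ge c\|\chi\phi\|^2\quad\text{for all }\phi .
\end{equation}

Suppose that $\|\phi_n\|_{(\eta)}=1$ and $Q_\eta(\phi_n)\to0$. Let $W$ be the completion of $C_c^\infty(\Z^\wedge)$ for $\|\cdot\|_{(\eta)}$. The Cauchy--Schwarz inequality for the nonnegative form $Q_\eta$ shows that $Q_\eta(\phi_n,\cdot)\to0$ in the norm of $W^*$. A subsequence converges weakly in $W$ to some $\phi$, and $P_\wedge(\eta)\phi=0$. The squared norm of $W$ dominates $Q_\eta(\cdot)+\|x\cdot\|^2$, so $W$ lies in the Friedrichs form domain of $A_\wedge(\eta)$. By (iv), $\phi=0$.

Rellich's theorem and the bound $\|x\phi_n\|\le1$ now give $\phi_n\to0$ in $L^2_b(\{x>\eps\})$ for every $\eps>0$. The commutator $[P_\wedge(\eta),\chi]$ has order one and compact support in $\Z^\wedge$. Hence
\[
Q_\eta(\chi\phi_n)=Q_\eta(\phi_n,\chi^2\phi_n)+([P_\wedge(\eta),\chi]\phi_n,\chi\phi_n)\to0 .
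\]
By \eqref{NearTip}, $\|\chi\phi_n\|\to0$. So $\|\phi_n\|\to0$, which contradicts \eqref{ModelGarding}.

The constant obtained is uniform on $|\eta|=1$, because $Q_\eta$ depends continuously on $\eta$ as a bounded form on $W$. Dilation in $x$ gives the same constant for all $\eta\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Form}]
Let $u\in C_c^\infty(\open\M;E)$. By Lemma~\ref{Model} and Plancherel's theorem in $y$, the form obtained by freezing the coefficients of $Q$ at $(x,y)=(0,y_0)$ dominates $c\|u\|_1^2$. If $u$ is supported in a small enough neighborhood of $\Z_{y_0}$, freezing changes $Q(u)$ by at most $\frac c2\|u\|_1^2$. So $Q$ is coercive near each fiber.

Take a finite partition of unity $\{\chi_j\}$ on $\M$ with the following properties. The function $\chi_0$ is supported in $\open\M$. Every other $\chi_j$ depends only on $(x,y)$ and is supported in one of the neighborhoods just found. Using (G) for $j=0$, we get
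\[
\|\chi_ju\|_1^2\le C\big(Q(\chi_ju)+\|xu\|^2\big)\quad\text{for all }j .
\]
Since $[P,\chi_j]\in x\Diff^1_e$, the Cauchy--Schwarz inequality for $Q$ gives
\[
Q(\chi_ju)=Q(u,\chi_j^2u)+([P,\chi_j]u,\chi_ju)\le C\big(Q(u)^{1/2}+\|xu\|\big)\|u\|_1 .
\]
By (i), $\|xu\|\le Q(u)^{1/2}\le C\|u\|_1$. Summing over $j$ yields $\|u\|_1^2\le CQ(u)^{1/2}\|u\|_1$, which is the coercivity estimate.

The form domain is therefore $H^1_e$, and $\Dom_F=\{u\in H^1_e:Pu\in xL^2_b\}$. By (E) we may replace $H^1_e$ by $L^2_b$ here. Finally, $c\|u\|_1^2\le Q(u)\le\|x^{-1}Pu\|\,\|xu\|$ on $\Dom_F$, and (E) gives $\|u\|_2\le C\|u\|_A$.
\end{proof}

\begin{lemma}\label{Tangential}
Let $u\in\Dom_F$ be supported in a fixed compact subset of $[0,x_0)\times U\times\Z$. Then
\[
\|\nabla_yu\|_1+\|x^{-1}\bP_yu\|\le C\|u\|_A .
\]
\end{lemma}

\begin{proof}
Let $T_t$ be translation by a small $t$ in the variable $y_j$. Put $\Delta_t=(T_t-1)/t$ and $v=\Delta_tu\in H^2_e$. Then
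\[
Pv=\Delta_tPu-\sum(\Delta_tp_{k\beta})V^{k\beta}T_tu .
\]
The sum is bounded in $L^2_b$ by $C\|u\|_2$, uniformly in $t$. In $(\Delta_tPu,v)$ we move $\Delta_t$ onto $v$ and the smooth metric and density. Since $\|x\Delta_{-t}v\|\le C\|x\partial_{y_j}v\|\le C\|v\|_1$, we obtain
\[
c\|v\|_1^2\le(Pv,v)\le C\big(\|x^{-1}Pu\|+\|u\|_2\big)\|v\|_1 .
\]
Letting $t\to0$ gives $\|\partial_{y_j}u\|_1\le C\|u\|_A$.

By \eqref{LocalP}, $(P-\bP_y)u$ is a sum of terms of the forms $x\Diff^2_e\,u$ and $x\Diff^1_e\,\partial_{y_j}u$. All of these are bounded in $xL^2_b$ by $C\|u\|_A$.
\end{proof}


\section{The trace and the extension operator}\label{sec-Trace}

We work in one patch $U$, with sections $\tau$ supported in a fixed compact set $K\subset U$. In this section $|\cdot|$ applied to a function of $y$ is the norm of $L^2(\R^q;\C^N)$, and $\Lambda=\langle D_y\rangle$.

Replace $B$ by $\chi B+(1-\chi)/2$, where $\chi\in C_c^\infty(U;[0,1])$ equals $1$ near $K$. Then $B$ is smooth on $\R^q$ and constant outside a compact set. Its eigenvalues stay in a compact subset of the convex set $S$. Surround them by a rectangle $\mathcal C\subset S$, and write
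\[
\oint f=\frac1{2\pi i}\int_{\mathcal C}f(\zeta)\,d\zeta,\qquad R(\zeta)=(\zeta-B(y))^{-1},\qquad \eps=\min_{\zeta\in\mathcal C}\Re\zeta>0 .
\]
Thus $x^B=\oint x^\zeta R(\zeta)$, and $x^B$ and its $y$-derivatives are $O(x^\eps)$ for $x\le1$.

We need only one commutator estimate. Let $m$ be Lipschitz on $\R^q$, and let $G$ be a smooth matrix function that is constant outside a compact set. Then
\begin{equation}\label{Commutator}
\big|[G,m(D_y)]f\big|\le C_G\Lip(m)\,|f| .
\end{equation}
To see this we may assume $G\in C_c^\infty$. On the Fourier side the commutator has kernel $(2\pi)^{-q}\widehat G(\eta-\eta')(m(\eta')-m(\eta))$, and Young's inequality applies. The estimate holds for $m=\langle\eta\rangle^{1-\zeta}$, uniformly in $\zeta\in\mathcal C$.

For $\tau\in L^2$, the distribution \eqref{Defw} is
\[
w=\oint R(\zeta)\Lambda^{1-\zeta}\tau\in H^{-1}(\R^q).
\]
If $\chi_1\in C_c^\infty(U)$ equals $1$ near $K$, then $(1-\chi_1)\Lambda^{1-\zeta}\tau=[\Lambda^{1-\zeta},\chi_1]\tau$. So $|(1-\chi_1)w|\le C|\tau|$ by \eqref{Commutator}. Hence $\tau\in H^{2-\gen}$ if and only if $w\in L^2(\R^q)$, and the norm of $\tau$ is equivalent to $|\tau|+|w|$.

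\begin{lemma}\label{Contour}
Let $\tau\in L^2$. For $\zeta\in\mathcal C$,
\[
\Lambda^{1-\zeta}R(\zeta)\tau=R(\zeta)w+k(\zeta)+h(\zeta),
\]
where $|k(\zeta)|\le C|\tau|$ and $h$ is holomorphic in all of $S$ with values in $H^{-1}(\R^q)$.
\end{lemma}

\begin{proof}
Take $k(\zeta)=[\Lambda^{1-\zeta},R(\zeta)]\tau$, which is estimated by \eqref{Commutator}. The function $f(\zeta)=\Lambda^{1-\zeta}\tau$ is holomorphic in $S$ with values in $H^{-1}$. What remains is
\[
h(\zeta)=R(\zeta)\big(f(\zeta)-w\big)=\frac1{2\pi i}\int_{\mathcal C}R(\zeta)R(\zeta')\big(f(\zeta)-f(\zeta')\big)\,d\zeta' .
\]
By the resolvent identity,
\[
h(\zeta)=\frac1{2\pi i}\int_{\mathcal C}\big(R(\zeta')-R(\zeta)\big)\frac{f(\zeta)-f(\zeta')}{\zeta-\zeta'}\,d\zeta' .
\]
The quotient is holomorphic on $S\times S$. So the term with $R(\zeta)$ integrates to zero, and the other term is holomorphic in $\zeta\in S$.
\end{proof}

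The next two lemmas are the two halves of the trace theorem.

\begin{lemma}\label{Lower}
Let $\tau\in L^2$, and suppose that $x^B\tau=v(x)+xf(x)$ for $x>0$, with
\[
M^2=\int_0^\infty\big(|\Lambda v(x)|^2+|f(x)|^2\big)\frac{dx}x<\infty .
\]
Then $w\in L^2$ and $|w|\le C(M+|\tau|)$.
\end{lemma}

\begin{proof}
Consider the integral
\[
I=\int_0^\infty x\Lambda^2e^{-x\Lambda}\,x^B\tau\,\frac{dx}x
=\int_0^\infty\Big(x\Lambda e^{-x\Lambda}\,\Lambda v+(x\Lambda)^2e^{-x\Lambda}f\Big)\frac{dx}x ,
\]
which converges absolutely in $H^{-2}$. Both $te^{-t}$ and $t^2e^{-t}$ lie in $L^2(\R_+,dt/t)$. The Cauchy--Schwarz inequality at each frequency, followed by Plancherel's theorem, gives $|I|\le CM$.

On the other hand, inserting $x^B=\oint x^\zeta R(\zeta)$ and using Euler's integral and Lemma~\ref{Contour}, we find
\[
I=\oint\Gamma(1+\zeta)\Lambda^{1-\zeta}R(\zeta)\tau=\Gamma(1+B)\,w+\oint\Gamma(1+\zeta)k(\zeta).
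\]
The Gamma function has no zeros, so the matrix $\Gamma(1+B(y))$ has a smooth bounded inverse. The lemma follows.
\end{proof}

Let $\mathcal A$ be the class of smooth scalar functions $a(x,y,\eta)$ on $(0,1)\times\R^q\times\R^q$ that vanish for $y\notin K$ and satisfy, for all $\alpha$,
\begin{equation}\label{ClassA}
|\partial_y^\alpha a|\le C_\alpha\min(1,x\langle\eta\rangle),\qquad |\partial_y^\alpha\nabla_\eta a|\le C_\alpha x .
\end{equation}

\begin{lemma}\label{Upper}
If $a\in\mathcal A$, then $a(x,y,D_y)$ is bounded on $L^2$ uniformly in $x$, and for $\tau\in H^{2-\gen}$,
\[
\int_0^1\big|x^{B-1}a(x,y,D_y)\tau\big|^2\,\frac{dx}x\le C\big(|\tau|+|w|\big)^2 .
\]
\end{lemma}

\begin{proof}
Write $a=\int e^{iy\theta}a_\theta(x,\eta)\,d\theta$. The $a_\theta$ satisfy \eqref{ClassA} with constants $O(\langle\theta\rangle^{-q-1})$. Multiplication by $e^{iy\theta}$ is unitary and commutes with $x^B$. By Minkowski's inequality it is enough to treat a function $a(x,\eta)$ satisfying \eqref{ClassA}. Uniform boundedness is then clear.

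By \eqref{Commutator}, $[R(\zeta),a(x,D_y)]$ has norm $O(x)$. So, up to an error of norm $O(x^\eps|\tau|)$, the function $x^{B-1}a(x,D_y)\tau$ equals
\[
\oint x^{\zeta-1}a(x,D_y)R(\zeta)\tau=\oint F_x(\zeta)\Lambda^{1-\zeta}R(\zeta)\tau,\qquad F_x(\zeta)=a(x,D_y)(x\Lambda)^{\zeta-1}.
\]
For fixed $x$, $F_x$ is holomorphic in $S$ with values in the bounded operators on $H^{-1}$. By Lemma~\ref{Contour} the last integral is therefore $\oint F_x(\zeta)\big(R(\zeta)w+k(\zeta)\big)$. Plancherel's theorem and the substitution $t=x\langle\eta\rangle$ give, for $f\in L^2$ and $\zeta\in\mathcal C$,
\[
\int_0^1|F_x(\zeta)f|^2\,\frac{dx}x\le C|f|^2\int_0^\infty\min(1,t)^2\,t^{2\Re\zeta-2}\,\frac{dt}t\le C'|f|^2 .
\]
Take $f=R(\zeta)w+k(\zeta)$ and integrate over $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Trace}]
We first construct a left inverse of $\jmath$. Elements of $\trb_{F,y}$ are analytic in $x$. Hence the map $c\mapsto\big(t\mapsto J(y)t^{B(y)}c\big)$ from $\C^N$ to $L^2((1,2)\times\Z)$ is injective. It depends smoothly on $y$, so it has a left inverse $L(y)$ that is smooth in $y$. For sections $u$ supported over $K$ put
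\[
(\mathcal Lu)(x,y)=L(y)\big[t\mapsto u(tx,y)\big].
\]
Then $\mathcal L\jmath\tau=x^B\tau$ by \eqref{JxB}. By Fubini's theorem, $\mathcal L$ maps $x^sL^2_b$ continuously into $x^sL^2(\R_+,dx/x;L^2)$ for every $s$. The same is true of $[\partial_{y_j},\mathcal L]$.

\emph{Uniqueness.} Suppose $\tau\in L^2$ and $\preP\tau\in xL^2_b$. After localizing in $y$ and applying $\mathcal L$, we see that $|x^{B-1}\tau|^2$ is integrable for $dx/x$ near $0$. But $|\tau|\le C|x^{B-1}\tau|$ for $x\le1$, since the eigenvalues of $1-B$ have positive real part. So $\tau=0$.

\emph{Existence.} The functions $\omega(x)\varphi_j(y)$ act continuously on $\Dom_F$, since their commutators with $P$ lie in $x\Diff^1_e$. The remaining piece $(1-\omega)u$ lies in $xL^2_b$. We may therefore assume that $u$ is supported in $\supp\omega\times K\times\Z$, and we regard it as defined for all $x>0$.

By Lemma~\ref{Tangential}, for almost every $y$ we have $u(y)\in H^2_b(\Z^\wedge)$ and $\bP_yu(y)\in L^2_b\cap xL^2_b$. Let $u_0(y)\in xH^2_b(\Z^\wedge)$ be the solution of $\bP_yu_0(y)=\bP_yu(y)$ given by (K). Then $u_0$ is measurable in $y$ and
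\[
u=\jmath\tau+u_0,\qquad \tau(y)\in\trb_{F,y},\qquad \|x^{-1}u_0\|\le C\|u\|_A .
\]
It follows that $u-\preP\tau=(1-\omega)u+\omega u_0$ is bounded in $xL^2_b$ by $C\|u\|_A$.

Applying $\mathcal L$ gives
\[
x^B\tau=\mathcal Lu-\mathcal Lu_0 .
\]
At $x=1$ this shows that $\tau\in L^2$ and $|\tau|\le C\|u\|_A$. Now use Lemma~\ref{Lower} with $v=\mathcal Lu$ and $f=-x^{-1}\mathcal Lu_0$. We have
\[
M\le C\big(\|u\|+\|\nabla_yu\|+\|x^{-1}u_0\|\big)\le C'\|u\|_A
\]
by Lemma~\ref{Tangential}. Hence $\|\tau\|_{H^{2-\gen}}\le C\|u\|_A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Extension}]
Consider one term of \eqref{DefExt}. Drop the index $j$, write $\tau$ for $\varphi\tau$, and take $K=\supp\psi$. The term is
\[
u=Jx^B\,b(x,y,D_y)\tau,\qquad b=\psi(y)\,\omega\big(xr(y,\eta)\big).
\]
Put
\[
a_0=b-\psi(y)\omega(x),\qquad a_{k\beta}=x^{|\beta|}(\eta+D_y)^\beta(x\partial_x)^kb\quad(1\le k+|\beta|\le2).
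\]
Then $V^{k\beta}b(x,y,D_y)=a_{k\beta}(x,y,D_y)$.

All these functions belong to $\mathcal A$. Indeed, $r$ is a symbol of order one comparable to $\langle\eta\rangle$, and $x\langle\eta\rangle\le C$ on $\supp b$. So the functions and their $y$-derivatives are $O(1)$, with $\eta$-gradients $O(x)$. Moreover $a_0$ and the $a_{k0}$ vanish when $x\langle\eta\rangle$ is small, while for $\beta\ne0$ the $y$-derivatives of $a_{k\beta}$ of all orders are $O((x\langle\eta\rangle)^{|\beta|})$. In particular, $b(x,y,D_y)$ is uniformly bounded on $L^2$, so $\|u\|\le C|\tau|$.

Since $\psi\tau=\tau$, we have
\[
u-\preP\tau=Jx^Ba_0(x,y,D_y)\tau .
\]
This lies in $xL^2_b$ by Lemma~\ref{Upper}. If $\tau$ is smooth, it lies in $\dot C^\infty$. For $a_0$ vanishes unless $\langle\eta\rangle\ge c/x$, the function $\widehat\tau$ decreases rapidly, and the derivatives of $Jx^B$ grow at most like powers of $1/x$.

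It remains to estimate $Pu$. Regard $Jx^B$ as the row formed by the frame sections. By the Leibniz rule there are edge operators $P_{k\beta}$ such that
\[
Pu=P(Jx^B)\,b(x,y,D_y)\tau+\sum_{1\le k+|\beta|\le2}P_{k\beta}(Jx^B)\,a_{k\beta}(x,y,D_y)\tau .
\]
Any edge operator $T$ differs from its indicial operator ${}^bT_y$ by terms that carry a factor $x$, if we count $xD_y$ as such a term. Since the $y$-derivatives of $x^B$ are $O(x^\eps)$,
\[
T(Jx^B)={}^bT_y(Jx^B)+O(x^{1+\eps})=J_T(y)\,x^B+O(x^{1+\eps}),
\]
uniformly on $K\times\Z$, with $J_T$ smooth. For $T=P$ we have $J_P=0$, by the definition of $\trb_F$. Therefore
\[
x^{-1}Pu=\sum_{1\le k+|\beta|\le2}J_{P_{k\beta}}\,x^{B-1}a_{k\beta}(x,y,D_y)\tau+\rho ,
\]
where $\rho(x)$ has norm $O(x^\eps|\tau|)$ in $L^2(K\times\Z)$. Lemma~\ref{Upper} gives $\|x^{-1}Pu\|\le C(|\tau|+|w|)$. By Proposition~\ref{Form}, $u\in\Dom_F$ and $\|u\|_A\le C\|\tau\|_{H^{2-\gen}}$.
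\end{proof}


\end{document}
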